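# A counting proof of the sample-wise Lempel–Ziv rate–distortion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav showed that the optimal length of a lossy description of an individual sequence is essentially $-\log U(B)$, where $B$ is the distortion ball around the sequence and $U$ is the distribution proportional to $2^{-LZ}$. We give short, self-contained proofs of his converse and achievability theorems. The converse rests on one count of the reorderings of the Lempel–Ziv phrases. It uses no entropy, no finite-state machines and no estimates from the method of types. Achievability takes one union bound. Both theorems come out slightly stronger.

## 1. Setting and results

Logarithms are to base 2 unless marked otherwise. The source alphabet $\mathcal X$ has $J$ letters. The reproduction alphabet $\mathcal Y$ has $K\ge2$ letters, the case $K=1$ being trivial. Fix a distortion function $d$ on $\mathcal X^n\times\mathcal Y^n$ and a level $D$. Let $LZ(y)$ be the length of the LZ78 encoding of $y$, recalled in Section 3. Put

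$$
U(y)=\frac{2^{-LZ(y)}}{\sum_{z\in\mathcal Y^n}2^{-LZ(z)}},\qquad
B_x=\{y: d(x,y)\le nD\},\qquad
R(x)=-\log U(B_x).
$$

A *code* consists of an encoder $\phi:\mathcal X^n\to\{0,1\}^*$ and a decoder $\psi$ with values in $\mathcal Y^n$. Write $L(x)$ for the length of the codeword $\phi(x)$. The code is *semifaithful* if $\psi(\phi(x))\in B_x$ for all $x$. We assume that every $B_x$ is nonempty, since otherwise no such code exists.

When $\ell$ divides $n$, cut each word of length $n$ into $n/\ell$ consecutive *blocks* of length $\ell$. A *block permutation* rearranges these blocks. The *type class* $[z]$ of order $\ell$ is the set of words obtained from $z$ by block permutations. Equivalently, it is the set of words with the same empirical distribution of blocks as $z$.

### Merhav's theorems

The following are Theorems 1 and 2 of [1]. The first is the main result of that paper.

**(M1) Converse.** Suppose $d(x,y)$ depends only on the joint empirical distribution of the letter pairs $(x_i,y_i)$. Take a type class $T\subseteq\mathcal X^n$ of order $\ell$, a semifaithful code with injective decoder, and $\epsilon>0$. Then a fraction at least $1-2n^{-\epsilon}$ of the codewords $\{\phi(x):x\in T\}$ satisfy

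$$
L(x)\ge R(x)-n\Delta_n(\ell)-\epsilon\log n,\qquad\text{where }\lim_{n\to\infty}\Delta_n(\ell)=1/\ell .
$$

**(M2) Achievability.** For arbitrary $d$ and $\epsilon>0$, there are semifaithful prefix codes such that, for all $x$,

$$
L(x)\le R(x)+(2+\epsilon)\log n+\text{const}+O\big(nJ^ne^{-n^{1+\epsilon}}\big).
$$

### The theorems proved here

The converse is vacuous for $n=1$. For $n\ge2$ define

$$
\theta=\min\Big\{1,\ \frac{2\ell}{\sqrt n}+\frac{2\ell}{\log_K n}\Big\},\qquad
\Delta=\theta\log(16K^3)+\min\Big\{\frac1\ell+\theta,\ \ \theta\log\frac e\theta\Big\}.
$$

**Theorem 1 (converse).** *Suppose $d(\pi x,\pi y)=d(x,y)$ for all $x,y$ and all block permutations $\pi$. Take a type class $T\subseteq\mathcal X^n$ of order $\ell$, a semifaithful code, and $\epsilon>0$. Call a binary string "short" if its length is at most*

$$
\max_{x\in T}R(x)-n\Delta-\epsilon\log n .
$$

*Then:*

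*(a) the fraction of the codewords in $\phi(T)$ that are short is less than $2n^{-\epsilon}$;*

*(b) the fraction of the sequences $x\in T$ for which $\phi(x)$ is short is less than $2n^{-\epsilon}$.*

**Theorem 2 (achievability).** *For every $d$ and every $n\ge1$, there is a semifaithful prefix code with injective decoder such that*

$$
L(x)\le R(x)+2\log n+C\quad\text{for all }x,\qquad C=\log\big[2(1+\ln 2J)(1+\ln K)\big].
$$

*Independent draws from $U$ produce such a code with probability at least $1-2^{-n}$.*

The distortion functions in (M1) are invariant under all simultaneous permutations of coordinates. So Theorem 1(a) gives (M1), with

$$
\Delta_n(\ell)=\frac1\ell+\theta\log(32K^3)=\frac1\ell+O\Big(\frac{\ell}{\log n}\Big).
$$

The second entry of the minimum in $\Delta$ gives more: $\Delta\to0$ for every fixed $\ell$, and indeed whenever $\ell=o(\log n)$. Theorem 2 gives (M2), with $\epsilon=0$ and without the last error term.

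## 2. Earlier proofs and what is new

**The converse.** The proof in [1] combines a double-counting identity, an extremal reproduction type, a covering bound and a count of short strings. The substantial step is the inequality

$$
LZ(z)\le\log|[z]|+\text{a small error}.\tag{$*$}
$$

In [1] it is deduced from two imported results. One is the entropy estimate for the size of a type class [2, Lemma 2.3]. The other is a comparison of block entropy with the number of phrases [3], which rests on the Ziv–Lempel lower bound for finite-state encoders [4].

The most direct earlier proof of an inequality like $(*)$ that I know is in the appendix of [5], following Plotnik, Weinberger and Ziv [6]. It sorts the phrases by length, initial state and final state, and permutes them within each class. It then converts the resulting product of factorials into a joint entropy, which it bounds by subadditivity and a maximum-entropy inequality. Applied to the machine that remembers the current incomplete block, that argument would also remove the term $1/\ell$ from (M1).

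The 2026 sequel [7] reuses the double-counting identity of [1]. It proves a converse for most source sequences, as in Theorem 1(b), stated in terms of type-class probabilities.

**Achievability.** The proof in [1] bounds the largest LZ length, truncates the codebook, and estimates an expected maximum by integrating tail probabilities. The version in [7, Lemma 1] likewise needs a lower bound on the point masses, $\epsilon>0$, and $n$ large.

**What is new.** The main contribution is the proof of $(*)$ in Section 3. The idea of permuting distinct phrases is old; see [5, 6] and also [8]. The proof in [5] allows only permutations that preserve the type, and this is why it needs phrase classes and an entropy calculation. We allow *all* permutations of the phrases. They may change the type, but they break at most one block per phrase, and we pay for those blocks letter by letter. The whole estimate is then a product of three elementary counts.

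The remaining steps shorten arguments from [1]. Section 4 writes the double count as one random permutation and needs no extremal reproduction type. Section 5 keeps the first-match code of [1] and uses the union bound familiar from the type covering lemma [2]. Deleting repeated draws removes the need for any estimate on $U$.

Apart from elementary inequalities, the only outside fact used below is Kraft's theorem: a binary prefix code with integer lengths $l_i$ exists if and only if $\sum_i2^{-l_i}\le1$.

## 3. The counting lemma

The LZ78 algorithm [4] parses $z\in\mathcal Y^n$ as

$$
z=w_1w_2\cdots w_c\,v .
$$

Each *phrase* $w_j$ is the shortest nonempty prefix of the remaining text that is not an earlier phrase. The *tail* $v$ is empty or repeats an earlier phrase. In particular, $w_1,\dots,w_c$ are distinct.

The $j$th phrase is an earlier phrase or the empty word, followed by one letter, so it is encoded in $\lceil\log(jK)\rceil$ bits. A nonempty tail is encoded in the same way. We need three immediate consequences.

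First, the decoder can stop after producing $n$ letters, so the code is prefix-free on $\mathcal Y^n$. By Kraft's theorem,

$$
U(z)\ge2^{-LZ(z)}.\tag{1}
$$

Second, since $c+1\le2c\le2^c$,

$$
2^{LZ(z)}\le\prod_{j=1}^{c+1}2jK=(c+1)!\,(2K)^{c+1}\le c!\,(8K^2)^c.\tag{2}
$$

Third, let $h=\frac12\log_Kn$. At most $2K^h=2\sqrt n$ phrases have length at most $h$, because they are distinct. At most $n/h$ phrases are longer. Hence

$$
c\le2\sqrt n+\frac{2n}{\log_Kn}.\tag{3}
$$

**Lemma.** *Every $z\in\mathcal Y^n$ satisfies $\ 1/|[z]|\le2^{n\Delta}\,U(z)$.*

*Proof.* Mark the last letter of each of $w_1,\dots,w_c$. Colour a block, with all its letters, *red* if it contains a marked letter and *black* otherwise. Let there be $b$ black blocks and $k$ red letters. Then $c\le k\le\min\{n,\ell c\}$, so $k\le\theta n$ by (3).

Reorder the phrases in all $c!$ ways, leaving the tail at the end and letting the letters keep their marks and colours. The resulting marked words are all different, because the marks show where the phrases end and the phrases are distinct.

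A black block lies inside one phrase or inside the tail, so it stays intact. Each marked word is therefore an interleaving of $b$ black blocks and $k$ red letters. It is determined by three things:

- **Its sequence of black blocks.** There are at most $|[z]|$ possibilities, since appending the original red blocks in a fixed order maps these sequences injectively into $[z]$.
- **Its sequence of red letters, with their marks.** There are at most $(2K)^k$ possibilities.
- **The interleaving pattern.** There are at most $\binom{b+k}{k}$ possibilities.

Consequently

$$
c!\le|[z]|\,(2K)^k\binom{b+k}{k}.\tag{4}
$$

By (1), (2), (4) and $c\le k\le\theta n$,

$$
\frac1{U(z)}\le c!\,(8K^2)^c\le|[z]|\,(16K^3)^{\theta n}\binom{b+k}{k}.
$$

The binomial coefficient is at most $2^{b+k}\le2^{n/\ell+\theta n}$. This already suffices for (M1). It is also at most $\binom nk\le(en/k)^k\le(e/\theta)^{\theta n}$, because $u\mapsto(en/u)^u$ is increasing on $(0,n]$. These two bounds give the two entries of the minimum in $\Delta$. ∎

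*Remark.* The details of the LZ78 implementation do not matter. The paper [1] uses Kraft's inequality and the bound $LZ(z)\le(c'+1)\log[2K(c'+1)]$, where $c'\le c+1$ counts the tail as a phrase. Since $c^c\le e^c\,c!$, that bound gives (2) with $8K^2$ replaced by another constant depending only on $K$. Only the constant $16K^3$ in $\Delta$ then changes.

## 4. Proof of Theorem 1

Choose $x_0\in T$ maximizing $R$, and put $\alpha=2^{n\Delta}U(B_{x_0})$.

Fix any $y\in\mathcal Y^n$ and let $\pi$ be a uniformly random block permutation. Then $\pi x_0$ is uniform on $T$ and $\pi^{-1}y$ is uniform on $[y]$. By the invariance of $d$ and the Lemma,

$$
\frac{|\{x\in T:y\in B_x\}|}{|T|}
=\Pr\{y\in B_{\pi x_0}\}
=\Pr\{\pi^{-1}y\in B_{x_0}\}
=\sum_{z\in B_{x_0}\cap[y]}\frac1{|[z]|}
\le\alpha .
$$

Apply this to $y=\psi(s)$ for a codeword $s$. As the code is semifaithful, each codeword is used by at most a fraction $\alpha$ of $T$. In particular, $|\phi(T)|\ge1/\alpha$.

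For any real $t$, fewer than $2^{t+1}$ binary strings have length at most $t$. The short strings are those of length at most $t=\log(1/\alpha)-\epsilon\log n$, so there are fewer than $2n^{-\epsilon}/\alpha$ of them.

Dividing this count by $|\phi(T)|\ge1/\alpha$ proves (a). Multiplying it by $\alpha$, the bound on the fraction of $T$ that uses any one string, proves (b). ∎

## 5. Proof of Theorem 2

Put $N_x=\lceil n\ln(2J)/U(B_x)\rceil$, and draw $\max_xN_x$ words independently from $U$. The probability that the first $N_x$ draws all miss $B_x$ is

$$
(1-U(B_x))^{N_x}\le e^{-N_xU(B_x)}\le(2J)^{-n}.
$$

There are $J^n$ source words. So, with probability at least $1-2^{-n}$, every $B_x$ is hit within the first $N_x$ draws. Fix such an outcome.

Delete each draw that repeats an earlier one. At most $K^n$ words remain. The position $i(x)$ of the first remaining word in $B_x$ satisfies

$$
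i(x)\le N_x\le\frac{n(1+\ln2J)}{U(B_x)}.
$$

Let $H=n(1+\ln K)$. Since $\sum_{i\le K^n}1/i\le1+n\ln K\le H$, Kraft's theorem gives a prefix code for the positions in which $i$ has length $\lceil\log(iH)\rceil$.

Encode $x$ by the codeword for $i(x)$, and decode it as the word in that position. This code is semifaithful, its decoder is injective, and

$$
L(x)\le\log\big(2H\,i(x)\big)\le R(x)+2\log n+C .\qquad∎
$$
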